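\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Cont}{\operatorname{Cont}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\ev}{\operatorname{ev}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Contact fibrations with hypertight fiber]{On the splitting of contact fibrations with hypertight fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a contact fibration with closed hypertight fiber splits in rational cohomology if it is trivial over the $2$--skeleton of the base. This gives new sufficient conditions for every Reeb flow of a contact structure to have a contractible closed orbit.
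\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 1999 Lalonde, McDuff and Polterovich \cite{LMP} used the holomorphic sections introduced by Seidel \cite{Se} to show that Hamiltonian loops act trivially on rational homology; see \cite{Mc} for the general case. Lalonde and McDuff \cite{LM} then conjectured that every Hamiltonian fibration $M\to E\to B$ with closed fiber is \textit{c--split}, meaning that $H^*(E;\Q)\to H^*(M;\Q)$ is onto. They proved this for several classes of bases, including spheres, and Bai, Pomerleano and Xu \cite{BPX} treated rationally connected bases.

Which contact manifolds have the same property? Not all of them do, since the Hopf fibration $S^7\to S^4$ has the standard contact $S^3$ as its fiber. The natural candidates are the \textit{hypertight} ones, which by definition have a contact form with no contractible closed Reeb orbit. They include cosphere bundles of non--positively curved manifolds, prequantizations of symplectically aspherical manifolds, and the examples of \cite{CH,MNW}. Even for these a condition in dimension two is needed: a loop of translations of the standard contact $T^3$ defines the non--split fibration $S^3\times T^2\to S^2$. Our main result says that higher cells cause no further obstruction. Contact manifolds are connected and cooriented throughout.

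\begin{theorem}\label{thm:split}
Let $(M,\xi)$ be a closed hypertight contact manifold and let $E\to B$ be a fibration over a finite connected complex, with fiber $M$ and structure group $\Cont(M,\xi)$. If it is trivial over the $2$--skeleton of $B$, then it is c--split.
\end{theorem}

Over spheres much more is true. For an aspherical manifold the groups $\pi_k(\Map(M,M),\mathrm{id})$ vanish when $k\geq2$ \cite{Got}. A hypertight manifold need not be aspherical, but rationally its contactomorphisms behave as if it were.

\begin{theorem}\label{thm:spheres}
Let $(M,\xi)$ be a closed hypertight contact manifold and let $g\in\pi_k\Cont(M,\xi)$, with $k\geq2$.
\begin{itemize}
\item[a.] The map $H_*(M;\Z)\to H_{*+k}(M;\Z)$ that sweeps cycles along $g$ is zero.
\item[b.] The image of $g$ in $\pi_k(\Map(M,M),\mathrm{id})$ has finite order.
\end{itemize}
\end{theorem}

By Gray stability, it follows that a class in $\pi_k\operatorname{Diff}(M)$, $k\geq 2$, of infinite order in $\pi_k\Map(M,M)$ moves any hypertight $\xi$ along a sphere of contact structures of infinite order. Bourgeois \cite{Bo} detected non--trivial spheres of contact structures on particular manifolds by computing contact homology. No computation, filling or index assumption is needed here.

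Read in the opposite direction, the theorems are cases of the Weinstein conjecture: if one of their conclusions fails for a closed contact manifold, then \emph{every} contact form on it has a contractible closed Reeb orbit. The closest earlier result is due to Albers, Fuchs and Merry \cite{AFM}, who obtain such an orbit from a contractible positive loop of contactomorphisms. Their Floer theory in hypertight symplectizations has been developed further, most recently by Arlove and Cant \cite{AC}. Our criterion involves no positivity, and it can be checked near a hypersurface.

\begin{corollary}\label{cor:local}
Let $\Sigma$ be a closed connected two--sided non--separating hypersurface in a closed contact manifold $(M,\xi)$. Suppose that $SU(2)$ acts by contactomorphisms on a neighborhood of $\Sigma$, preserving $\Sigma$, and that an orbit map $SU(2)\to\Sigma$ represents a non--zero class in $H_3(M;\Z)$. Then every contact form for $\xi$ has a contractible closed Reeb orbit.
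\end{corollary}

To see this, take an invariant collar $\Sigma\times[-2,2]$ and a function $\chi(r)$ equal to $0$ for $r\leq-1$ and to $1$ for $r\geq1$. Let $\gamma_t$, $t\in S^2$, be a family of based loops that generates $\pi_3SU(2)$. Multiply the contact Hamiltonians of these loops by $\chi$. The time--one maps are the identity for $|r|\geq1$, so they define a class $g\in\pi_2\Cont(M,\xi)$. Linear interpolation of the generating vector fields deforms $g$ to the family $(x,r)\mapsto(\gamma_t(\chi(r))x,r)$. This family sweeps a loop that crosses the collar once to the class of an orbit, up to sign. By Theorem \ref{thm:spheres}.a, $\xi$ is not hypertight.

We do not prove the Weinstein conjecture in general. We also leave open whether triviality over the $2$--skeleton can be relaxed, for a simply connected base, to injectivity of $\pi_1(M)\to\pi_1(E)$.

The proof has two parts. First, as in \cite{Se,LMP}, we compare the fibers over the poles of a sphere by means of holomorphic sections, now of the fiberwise symplectization. The difficulty is that a contact fibration has no evident smooth family of hypertight contact forms, so there is no cylindrical negative end to work with. Instead we use one hypertight form in finitely many local trivializations, and place the resulting barriers at different heights. Second, we show that families of spheres with one pole at the base point detect all the rational cohomology of a $2$--connected complex. Joining points of the base by families of spheres is the strategy of \cite{BPX}, and our way of producing them is a variant of Goodwillie's localization theorem for loop spaces \cite{Goo}.

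Section \ref{sec:prelim} fixes the setting and Section \ref{sec:sections} constructs the space of sections. The theorems are proved in Section \ref{sec:proof}, using a topological proposition whose proof occupies Section \ref{sec:base}.

\section{Preliminaries on contact fibrations}\label{sec:prelim}

Let $\dim M=2n-1$. The symplectization $SM$ is the set of covectors that define $\xi$ with its coorientation. It has a canonical $1$--form $\lambda$, and we put $\omega=d\lambda$. A contact form $\alpha$ identifies $(SM,\lambda)$ with $(\R\times M,e^s\alpha)$. Contactomorphisms act on $SM$, preserve $\lambda$, and commute with the translations $\tau_c:s\mapsto s+c$.

By a \textit{contact fibration} we mean a bundle with fiber $M$ and structure group $\Cont(M,\xi)$, compare \cite{Le}. Over a manifold we always take it to be smooth. A contact fibration $P$ has a fiberwise symplectization $SP$, on which the translations still act. Local coordinates $s$ can be patched into a \textit{height function} $h:SP\to\R$ with $h\circ\tau_c=h+c$.

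Suppose that the base is a closed Riemann surface. Let $\Lambda$ be a $1$--form on $SP$ that restricts to $\lambda$ on each fiber, and let $J$ be a fiberwise $\omega$--compatible almost complex structure. The $d\Lambda$--orthogonal complement of the fibers is a connection. A section $u$ is \textit{holomorphic} if its covariant derivative $d^vu$ is complex linear. We have
$$u^*d\Lambda=\omega(d^vu\,\cdot,d^vu\,\cdot)+K(u),$$
where $K$ is the restriction of $d\Lambda$ to the horizontal planes. For a holomorphic section the first term is non--negative, and its integral is the energy $\mathcal{E}(u)$. By Stokes' theorem,
\begin{equation}\label{eq:energy}
\mathcal{E}(u)=-\int K(u).
\end{equation}

We use three standard facts about holomorphic sections over the sphere, also in compact families; see \cite[Chapters 3, 4 and 8]{MS}.
\begin{itemize}
\item[(i)] The linearized operator has index $2n+2c_1(u)$, where $c_1(u)$ is the vertical Chern number, and its determinant line is canonically oriented.
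\item[(ii)] For a generic perturbation of $\Lambda$ by a $1$--form that vanishes on the fibers and is supported in a given open set, all sections that meet this set are regular.
\item[(iii)] A sequence of sections with bounded energy and with images in a compact set has a $\mathcal{C}^\infty$--convergent subsequence. Indeed, a bubble would be a non--constant holomorphic sphere in a fiber, and $\omega$ is exact.
\end{itemize}

A \textit{family of spheres} is a bundle $C=\mathbb{P}(L\oplus\C)\to T$, where $L$ is a complex line bundle over a closed connected oriented manifold $T$. Its fibers are denoted by $C_t$, and its zero and infinity sections by $\sigma_0$ and $\sigma_\infty$. For a contact fibration $P\to C$ we put $P_0=\sigma_0^*P$ and $P_\infty=\sigma_\infty^*P$. These are closed connected oriented manifolds.

\section{Barriers and holomorphic sections}\label{sec:sections}

In this section $\alpha$ is a contact form with no contractible closed Reeb orbit, and $R$ is its Reeb field. Fix a $d\alpha$--compatible complex structure $j$ on $\xi$. For $N\geq1$ let $J_N$ be the $\omega$--compatible almost complex structure on $\R\times M$ given by $J_N|_\xi=j$ and $J_N\partial_s=NR$. The first lemma is a form of Hofer's principle \cite{Ho} that long holomorphic curves of bounded energy contain approximate closed orbits.

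\begin{lemma}\label{lem:shell}
Given $A>0$, the following holds for all large $N$. Let $I\subset[0,1]$ be a closed interval of length at least $1/3$ and let $\Sigma$ be a compact Riemann surface, possibly disconnected. There is no $J_N$--holomorphic map $u:(\Sigma,\partial\Sigma)\to(I\times M,\partial I\times M)$ that meets every level of $s$ in $I$, has $\int u^*\omega\leq A$, and sends all loops to contractible loops.
\end{lemma}

\begin{proof}
Suppose that $u$ is such a map. Put $a=N(s-\min I)$. Then $J_N\partial_a=R$, and $a$ ranges over an interval $[0,4b]$ with $b\geq N/12$. We use the metric $da^2+\alpha^2+d\alpha(\cdot,j\cdot)$, and denote by $\pi$ the projection to $\xi$. On $\Sigma$, the forms $da\wedge\alpha$ and $d\alpha$ have densities $|da|^2$ and $|\pi du|^2$, in the operator norm. Hence
$$\int|da|^2\leq NA,\qquad \int|\pi du|^2\leq A.$$
For a regular value $c\in(0,4b)$ the level $\Gamma_c=\{a=c\}\subset\Sigma$ is a union of circles. Orient it as the boundary of $\{a\leq c\}$, so that $\alpha$ is positive on it. Set
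$$\Phi(c)=\int_{\Gamma_c}\alpha,\qquad\Psi(c)=\int_{\Gamma_c}|\pi\dot u|.$$

By Stokes' theorem $\Phi$ is non--decreasing, and $\int\Phi(c)\,dc=\int|da|^2$. Thus $\Phi(c)\leq NA/b\leq12A$ for $c\leq3b$. The curve passes through the level $a=b$. For $b>1$, the monotonicity lemma \cite{Si} shows that its part in $\{|a-b|\leq1\}$ has area at least a constant $\hbar>0$ that depends only on $\alpha$ and $j$. This area is at most $3\Phi(c)$ for any $c\geq2b$. Therefore
$$\hbar/3\leq\Phi(c)\leq12A\qquad\text{for }c\in[2b,3b].$$
The coarea formula and the Cauchy--Schwarz inequality give $\int\Psi(c)\,dc\leq A\sqrt N$. So some regular value $c\in[2b,3b]$ has $\Psi(c)\leq12A/\sqrt N$, and hence $\Psi(c)\leq\varepsilon\Phi(c)$ with $\varepsilon=36A/(\hbar\sqrt N)$. One component of $\Gamma_c$ satisfies the same inequality. Parametrized by the integral of $\alpha$, it projects to a contractible loop $\gamma:\R/p\Z\to M$ with
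$$p\leq12A,\qquad\int_0^p|\dot\gamma-R|\leq\varepsilon p.$$

Assume that this happens for a sequence $N\to\infty$. The periods $p$ are bounded away from zero. Otherwise $\gamma$ would eventually lie in one of finitely many flow boxes, and integrating the differential of the time coordinate along it would give $p\leq\mathrm{const}\cdot\varepsilon p$. By Gronwall's inequality a subsequence of the loops converges uniformly to a closed Reeb orbit. This orbit is contractible, a contradiction.
\end{proof}

The next lemma is local in the domain. This is what allows us to use different trivializations over different discs.

\begin{lemma}\label{lem:disc}
Given $A>0$, the following holds for all large $N$. Let $u:\D\to\R\times M$ be a smooth map of the closed unit disc. Suppose that on $u^{-1}([0,1]\times M)$ it is $J_N$--holomorphic and has $\omega$--area at most $A$. Then the image of $\D(1/2)$ does not meet both $\{s\leq0\}$ and $\{s\geq1\}$.
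\end{lemma}

\begin{proof}
Let $f$ be the function $s\circ u$, truncated to take values in $[0,1]$. Then $\int|df|^2\leq A/N$. Hence there is a radius $\rho\in(1/2,1)$ such that the oscillation of $f$ on $\partial\D(\rho)$ is at most $\sqrt{4\pi A/N}<1/4$. Choose a closed interval $I\subset(0,1)$ of length at least $1/3$ which is disjoint from $f(\partial\D(\rho))$ and whose endpoints are regular values. If the conclusion failed, the restriction of $u$ to $\D(\rho)\cap f^{-1}(I)$ would contradict Lemma \ref{lem:shell}.
\end{proof}

\begin{proposition}\label{prop:sections}
Let $(M,\xi)$ be closed and hypertight. Let $P\to C$ be a contact fibration over a family of spheres $C\to T$, trivial over each $C_t$. Then there is a closed oriented manifold $\mathcal{N}$, of dimension $\dim T+\dim M$, that parametrizes a smooth family of pairs $(t,u)$, where $t\in T$ and $u$ is a section of $P|_{C_t}$, such that the evaluation maps
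$$\ev_0:\mathcal{N}\longrightarrow P_0,\qquad\ev_\infty:\mathcal{N}\longrightarrow P_\infty$$
are diffeomorphisms over some non--empty open subset of $T$. In particular they have degree $\pm1$.
\end{proposition}

\begin{proof}
\textit{Choice of the data.} Choose charts $U_i\times\D\subset C$, $i=1,\dots,m$, where $U_i\subset T$ is a closed ball and each $\{t\}\times\D$ is a holomorphic disc in $C_t$, such that the interiors of the sets $U_i\times\D(1/2)$ cover $C$. Trivialize $P$ near each chart. Since $P$ is trivial over the spheres, we can arrange that there is a closed ball $U\subset T$ such that all the chart neighborhoods that meet $C|_U$ use one and the same trivialization of $P|_{C|_U}$.

Through the $i$--th trivialization, $\alpha$ defines a function $s_i$ and a form $\lambda_i=e^{s_i}\alpha$ on part of $SP$. Fix a height function $h$ and a number $d$ with $|s_i-h|\leq d$ for all $i$. Put $c_i=i(2d+3)$ and $\ell=m(2d+3)$. The $i$--th \textit{barrier} is the closed set
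$$V_i=\big\{s_i\in[c_i,c_i+1]+\ell\Z\big\}\subset SP|_{U_i\times\D}.$$
The barriers have disjoint $\tau_\ell$--invariant neighborhoods, because they occupy separated ranges of $h$.

Patch the forms $\lambda_i$ with a $\tau_\ell$--invariant partition of unity on $SP$ whose $i$--th member equals $1$ near $V_i$. We obtain a form $\Lambda$ that restricts to $\lambda$ on the fibers, equals $\lambda_i$ near $V_i$, and satisfies $\tau_\ell^*\Lambda=e^\ell\Lambda$. Over $U$ it is the pull--back of $\lambda$ by the common trivialization. The quotient $SP/\tau_\ell$ is compact, so $e^{-h}K$ is bounded. By \eqref{eq:energy} there is a constant $C_0$, independent of $J$, such that every holomorphic section over every $C_t$ satisfies
\begin{equation}\label{eq:bound}
\mathcal{E}(u)\leq C_0\,e^{\max h\circ u}.
\end{equation}
After increasing $C_0$, this remains true for all $\mathcal{C}^1$--small perturbations of $\Lambda$ with the same periodicity.

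Put $Q=m(\ell+2d+1)$ and $A=C_0e^Q$, and take $N$ as in Lemma \ref{lem:disc}. Choose a $\tau_\ell$--invariant fiberwise compatible $J$ that equals $J_N$ on each $V_i$, in the $i$--th trivialization. In effect we are working with the locally conformally symplectic fiber $S^1\times M$, whose holomorphic curves were studied by Savelyev \cite{Sa}.

\textit{A bound on the oscillation.} We claim that every holomorphic section $u$ over any $C_t$ satisfies
\begin{equation}\label{eq:osc}
\max h\circ u-\min h\circ u<Q.
\end{equation}
Let $H=\max h\circ u$ and suppose that $h\circ u$ takes all values in $[H-Q,H]$. The sphere $C_t$ is covered by at most $m$ of the discs $\D(1/2)$. On one of them, say the $i$--th, the values of $h\circ u$ fill a subinterval of $[H-Q,H]$ of length $\ell+2d+1$. On that disc the values of $s_i\circ u$ fill an interval of length $\ell+1$ lying above $H-Q$. They therefore fill an interval $[c,c+1]$ with $c\in c_i+\ell\Z$ and $c\geq H-Q$.

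The connection is trivial on $V_i$. So $\tau_{-c}\circ u$, read in the $i$--th chart, is $J_N$--holomorphic on the preimage of $[0,1]\times M$. By \eqref{eq:bound} its area there is at most $C_0e^{H-c}\leq A$. This contradicts Lemma \ref{lem:disc} and proves \eqref{eq:osc}.

\textit{Regularity.} For $t\in U$ we have $K=0$, so by \eqref{eq:energy} the holomorphic sections are exactly the constant ones. At a constant section the linearized operator is $v\mapsto(dv)^{0,1}$ on a trivial symplectic vector bundle, and has index $2n$. The same application of Stokes' theorem shows that its kernel consists of the constants. Hence it is onto.

A section cannot lie in the union of the barriers, since these are disjoint closed sets and none of them lies over a whole sphere. By (ii), a small perturbation of $\Lambda$, supported over $T\setminus U$ and away from the barriers, makes the parametrized moduli space regular. The perturbation can be taken periodic, because every section embeds in $SP/\tau_\ell$. The proof of \eqref{eq:osc} is unaffected. Thus the pairs $(t,u)$ with $u$ holomorphic and $c_1(u)=0$ form an oriented manifold $\mathcal{M}$ of dimension $\dim T+2n$.

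\textit{Conclusion.} Let $\mathcal{N}\subset\mathcal{M}$ be a regular level of the function $(t,u)\mapsto h(u(\sigma_0(t)))$. By \eqref{eq:osc} and \eqref{eq:bound}, the sections in $\mathcal{N}$ lie in a compact set and have bounded energy. So $\mathcal{N}$ is compact by (iii). Project these sections from $SP$ to $P$. Over the interior of $U$ we obtain each constant section of $P$ exactly once, and both evaluation maps are diffeomorphisms there.
\end{proof}

\section{Proof of Theorems \ref{thm:split} and \ref{thm:spheres}}\label{sec:proof}

To apply Proposition \ref{prop:sections} we need enough families of spheres in the base. They are supplied by the next statement, which is proved in Section \ref{sec:base}.

\begin{proposition}\label{prop:base}
Let $B$ be a finite $2$--connected complex and let $\theta\in H^r(B;\Q)$ be non--zero. There are a family of spheres $C\to T$ and a map $f:C\to B$ such that $f\circ\sigma_\infty$ is constant and $(f\circ\sigma_0)^*\theta\neq0$.
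\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Coefficients are rational. The fibration is pulled back from the quotient of $B$ by its $2$--skeleton, so we may assume that $B$ is $2$--connected. Suppose that $E$ is not c--split, and let $d_r$ be the first non--zero differential of its Serre spectral sequence. By multiplicativity there is $a\in H^*(M)$ with
$$0\neq d_ra\in H^r(B)\otimes H^*(M).$$
Expand $d_ra$ in a basis of $H^*(M)$ and apply Proposition \ref{prop:base} to a non--zero coefficient. Put $P=f^*E$. The fibration $P_0$ has trivial monodromy. By naturality and multiplicativity its differentials before $d_r$ vanish, while $d_ra\neq0$. So $P_0$ is not c--split.

On the other hand $P_\infty$ is trivial, and $P$ is trivial over each sphere because $\pi_2(B)=0$. Take $\mathcal{N}$ from Proposition \ref{prop:sections} and consider
$$(\ev_0)_!\circ\ev_\infty^*:H^*(P_\infty)\longrightarrow H^*(P_0),$$
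where the transfer is defined by Poincar\'e duality. Let $t$ lie in the open set over which both evaluation maps are diffeomorphisms. On restriction to the fibers over $t$, this map becomes the isomorphism induced by $\ev_\infty\circ\ev_0^{-1}$. Every class on the fiber of $P_\infty$ extends to $P_\infty$. Hence every class on the fiber of $P_0$ extends to $P_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spheres}]
Let $T=S^{k-1}$. Represent $g$ by a family of based loops $g_{t,\vartheta}$, with $t\in T$ and $\vartheta\in S^1$, which is constant at the base point of $T$. These loops are the clutching functions of a contact fibration $P\to T\times S^2$. It is trivial over each sphere because $T$ is connected. Proposition \ref{prop:sections} gives a map $\ev_0:\mathcal{N}\to T\times M$, of degree one after a choice of orientation.

A section over $C_t$ is a pair of discs $u_0,u_\infty:\D\to M$ with $u_\infty(\vartheta)=g_{t,\vartheta}(u_0(\vartheta))$ along the boundary. Contracting $u_0$ radially to $x=u_0(0)$ produces a disc bounded by the loop
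$$\gamma(t,x):\vartheta\longmapsto g_{t,\vartheta}(x),$$
and this disc depends continuously on the section. So the family of based loops $\gamma\circ\ev_0$ is null--homotopic.

For part a, let $z\in H_*(M;\Z)$. Since $\ev_0$ has degree one, $[T]\times z=(\ev_0)_*y$ for some class $y$. The class swept by $z$ is, up to sign, the image of $y\times[S^1]$ under $\gamma\circ\ev_0:\mathcal{N}\times S^1\to M$. This map extends to $\mathcal{N}\times\D$, so the class is zero.

For part b we linearize the loop space, in the spirit of F\'elix and Thomas \cite{FT}. Let $\mathcal{G}\to M$ be the fibration whose fiber over $x$ is the space of contractible loops based at $x$, that is, the loop space of the universal cover based at $x$. Write $\Gamma$ for spaces of sections. Then $\Gamma(\mathcal{G})$ is a union of components of $\Omega\Map(M,M)$, and the class to be studied is $[\gamma]\in\pi_{k-1}\Gamma(\mathcal{G})$.

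We use two known results. First, by Quillen \cite[Part I, \S3 and Appendix A]{Qu}, a simply connected pointed space $X$ has a functorial simplicial $\Q$--vector space $\mathfrak{g}(X)$ and a natural pointed map $\Omega X\to\mathfrak{g}(X)$ that is a rationalization. Here $\Omega X$ is modeled by the Kan loop group, $\mathfrak{g}(X)$ consists of the primitives in its completed rational group algebra, and the map is the logarithm. Applied fiberwise, this gives a map $\mathcal{G}\to\mathcal{A}$ over $M$, where $\mathcal{A}$ is a local system of rational chain complexes. Second, by M\o ller \cite{Mo}, over a finite complex a fiberwise rationalization of nilpotent fibers rationalizes each component of the space of sections. Thus
$$\pi_{k-1}\Gamma(\mathcal{G})\otimes\Q\cong\pi_{k-1}\Gamma(\mathcal{A}),$$
and it suffices to show that the image of $\gamma$ in $\Gamma(\mathcal{A})$ is null--homotopic. A free null--homotopy is enough, since $\Gamma(\mathcal{A})$ is an $H$--space.

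Homotopy classes of sections of $\mathcal{A}$ over $T\times M$ form the cohomology group $H^0(T\times M;\mathcal{A})$. The class $\eta$ defined by $\gamma$ satisfies $\ev_0^*\eta=0$, so
$$\eta\cap[T\times M]=(\ev_0)_*\big(\ev_0^*\eta\cap[\mathcal{N}]\big)=0.$$
Poincar\'e duality holds with coefficients in $\mathcal{A}$, as follows from the case of ordinary local systems by filtering $\mathcal{A}$ by its homology. Therefore $\eta=0$.
\end{proof}

\section{Families of spheres in the base}\label{sec:base}

We now prove Proposition \ref{prop:base}. Coefficients are rational, and we refer to \cite{FHT} for Sullivan models. Let the circle act by rotation on the space $\Omega^2B$ of maps $(S^2,\infty)\to(B,*)$, and put
$$Y=ES^1\times_{S^1}\Omega^2B.$$
This space carries a line bundle $L$, pulled back from $BS^1$, and a tautological map $f:\mathbb{P}(L\oplus\C)\to B$ that is constant on the section at infinity. Let $e=f\circ\sigma_0:Y\to B$.

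\begin{lemma}\label{lem:inj}
The map $e^*:H^*(B)\to H^*(Y)$ is injective.
\end{lemma}

\begin{proof}
Let $(\bigwedge V,d)$ be the minimal model of $B$. The space $V$ has finite type and lies in degrees at least $3$. Let $\mathsf{A}$ be a relative Sullivan model of the fibration $Y\to BS^1$. It is free over $\Q[u]$, where $u$ represents the Euler class of $L$, and $\mathsf{A}/u\mathsf{A}$ is a model of the connected space $\Omega^2B$.

The sphere bundle $\mathbb{P}(L\oplus\C)$ has the model $\mathsf{A}[x]/(x^2-ux)$, with $\sigma_\infty$ given by $x\mapsto0$ and $\sigma_0$ by $x\mapsto u$. This is clear over $BS^1$ and follows for $Y$ by pull--back. Collapsing the section at infinity gives the Thom space of $L$, with model $\Q\oplus x\mathsf{A}$. Since $f$ factors through the Thom space, it is modeled by a morphism
$$\textstyle\bigwedge V\longrightarrow\Q\oplus x\mathsf{A},\qquad v\longmapsto x\bar v,$$
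for some elements $\bar v\in\mathsf{A}$ of degree $|v|-2$. The map $e$ is then modeled by $v\mapsto u\bar v$.

Choose a basis $v_i$ of $V$ and write $dv_i=\sum_{q\geq2}F_{i,q}(v)$, with $F_{i,q}$ homogeneous of word length $q$. Since $x^q=u^{q-1}x$, we have
\begin{equation}\label{eq:model}
d\bar v_i=\sum_{q\geq2}u^{q-1}F_{i,q}(\bar v).
\end{equation}
Let $\mathsf{B}=\Q[u]\otimes\bigwedge\bar V$ be the free algebra on $u$ and on symbols $\bar v_i$, with $du=0$ and with the derivation \eqref{eq:model}. The substitution $v_i\mapsto u\bar v_i$ commutes with $d$ and induces an isomorphism
\begin{equation}\label{eq:local}
\textstyle\Q[u^{\pm1}]\otimes\bigwedge V\cong\mathsf{B}[u^{-1}].
\end{equation}
In particular $d^2=0$ on $\mathsf{B}$, and there is an evident morphism $\mathsf{B}\to\mathsf{A}$.

We claim that this morphism is a quasi--isomorphism. Modulo $u$, the differential of $\mathsf{B}$ vanishes and the $\bar v_i$ define classes in $H^*(\Omega^2B)$. Over a sphere $S^q\to\Omega^2B$ the map $f$ restricts to the adjoint map $S^{q+2}\to B$. So $\bar v_i$ pairs with $\pi_q(\Omega^2B)$ as $v_i$ pairs with $\pi_{q+2}(B)$, up to sign. Thus the $\bar v_i$ form a basis of the dual of $\pi_*(\Omega^2B)\otimes\Q$. By the theorems of Hopf and Cartan--Serre, such classes freely generate the cohomology of a connected $H$--space of finite type. Hence $\mathsf{B}/u\mathsf{B}\to\mathsf{A}/u\mathsf{A}$ is a quasi--isomorphism. Both $\mathsf{A}$ and $\mathsf{B}$ are free over $\Q[u]$ and non--negatively graded. The claim follows by induction on the degree, using the long exact sequences for multiplication by $u$.

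By the claim and \eqref{eq:local}, the composition $H^*(B)\to H^*(Y)\to H^*(Y)[u^{-1}]$ is the inclusion of $H^*(B)$ in $\Q[u^{\pm1}]\otimes H^*(B)$. So $e^*$ is injective.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:base}]
By Lemma \ref{lem:inj}, $e^*\theta\neq0$. By Thom's theorem \cite{Th}, rational homology is spanned by images of fundamental classes of closed oriented manifolds. So there is a map $T\to Y$ from a closed connected oriented manifold on which $e^*\theta$ evaluates non--trivially. Pulling back $L$ and $f$ to $T$ gives the required family.
\end{proof}

\end{document}
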